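\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\UV}{\mathrm{UV}}
\newcommand{\AEx}{\mathrm{AE}}
\newcommand{\ANE}{\mathrm{ANE}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\title[Two resolutions from one system of inequalities]{Dranishnikov's and Chigogidze's resolutions from one system of inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ageev, Cencelj and Repov\v s that Dranishnikov's resolution $d_k\colon\mu^k\to Q$ is a $\UV^{k-1}$-divider of Chigogidze's resolution $c_k\colon\nu^k\to Q$. The Menger compactum is cut out of a product of intervals and spheres by polynomial inequalities, and the N\"obeling space by the corresponding strict inequalities. Both resolutions are restrictions of one coordinate projection. By Sard's theorem the $\UV^{k-1}$ property reduces to the convexity of an orthant.
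\end{abstract}

\maketitle

\section{Introduction}

Dranishnikov \cite{Dr2} constructed a map $d_k$ of the Menger compactum $\mu^k$ onto the Hilbert cube $Q$ which does for Menger manifolds what the projection $Q\times Q\to Q$ does for $Q$-manifolds. This map is not $k$-soft. Chigogidze \cite{Ch} obtained a $k$-soft counterpart $c_k$ by giving up compactness; its domain is the N\"obeling space $\nu^k$.

Ageev, Repov\v s and Shchepin \cite{ARS} realized $c_k$ as the restriction of $d_k$ to a dense subset. Ageev, Cencelj and Repov\v s \cite[Theorem 1.1]{ACR} then showed that this subset can be taken to be $\UV^{k-1}$-embedded. Our purpose is to give a simple proof of their theorem. We state it with the definitions of the two resolutions, taken from \cite[Section 8]{ACR}, written out.

\begin{theorem}\label{main}
For every $k\ge0$ there are maps $d_k\colon\mu^k\to Q$ and $c_k\colon\nu^k\to Q$ such that
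\begin{enumerate}
\item $d_k$ is $k$-conservatively soft and strongly $k$-universal with respect to compacta;
\item $c_k$ is $k$-soft and strongly $k$-universal with respect to Polish spaces; and
\item $d_k$ is a $\UV^{k-1}$-divider of $c_k$, that is, $c_k=d_k\circ i_k$ for a $\UV^{k-1}$-embedding $i_k\colon\nu^k\hookrightarrow\mu^k$ with dense image.
\end{enumerate}
\end{theorem}

Here, as in \cite{ACR}, the resolutions are specified by their properties, and the proof consists in constructing the two of them together. Some choice of construction is unavoidable: in the Epilogue we exhibit a map which satisfies (1) and is not a divider.

The proof in \cite{ACR} develops a calculus of dividers and applies it to a multivalued retraction of a polyhedron onto its $k$-skeleton. The $\UV^{k-1}$ property comes from lifting synchronized homotopies through the successive skeleta. Selection theorems are also used, and the intermediate compacta must be either triangulated or handled by $Q$-manifold theory.

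We need none of this. We keep only the elementary piece of Dranishnikov's construction, a multivalued map into the sphere $S^k$, and write it as $b\mapsto\{s\in S^k\mid\ip bs\le1\}$. The following two facts about it are proved directly in Section~\ref{sec:sphere}. They correspond to the softness statements in \cite[Section 6]{ACR}, where the second is quoted from \cite{ARS}.

\begin{theorem}\label{sphere}
Let $A$ be a closed subset of a space $Z$ with $\dim Z\le k$, and let $b\colon Z\to\R^{k+1}$ and $s\colon A\to S^k$ be maps.
\begin{enumerate}
\item If $\ip bs<1$ on $A$, then $s$ has an extension $\hat s\colon Z\to S^k$ with $\ip b{\hat s}<1$.
\item If $\ip bs\le1$ on $A$ and the pair $(Z,A)$ is $k$-conservative, then $s$ has an extension $\hat s\colon Z\to S^k$ with $\ip b{\hat s}\le1$.
\end{enumerate}
\end{theorem}

We impose countably many inequalities of this form, with $b$ running through polynomial maps. The new point is that, for generic constants, each finite part of the system is locally the system defining an orthant. The solution sets of the strict and the non-strict system are then both convex in one chart, and (3) follows.

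The application that gave \cite{ACR} its title can also be read off from the construction.

\begin{theorem}\label{zset}
For the map $d_k$ constructed below, $d_k^{-1}(F)$ is a $Z$-set in $\mu^k$ whenever $F$ is a $Z_k$-set in $Q$.
\end{theorem}

\section{Preliminaries}

Spaces are separable and metrizable, and maps are continuous. We put $I=[-1,1]$ and $Q=I^\N$, and $S^k$ is the unit sphere of $\R^{k+1}$. A space is \emph{$(k-1)$-connected} if it is nonempty and every map of $S^i$ into it, $0\le i<k$, extends over the ball $B^{i+1}$. A closed set $F\subset Y$ is a \emph{$Z_k$-set} if every map $I^k\to Y$ can be approximated by maps missing $F$. In $\mu^k$ these sets are called $Z$-sets.

Let $A$ be closed in $Z$. A map $f\colon X\to Y$ is \emph{soft with respect to $(Z,A)$} if, for all maps $\psi\colon Z\to Y$ and $\varphi\colon A\to X$ with $f\varphi=\psi|_A$, there is an extension $\hat\varphi\colon Z\to X$ of $\varphi$ with $f\hat\varphi=\psi$. It is \emph{$k$-soft} if this holds whenever $\dim Z\le k$. The next three definitions agree with those of \cite{ACR}.

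\begin{definition}
The pair $(Z,A)$ is \emph{$k$-conservative} if, for all maps $u\colon Z\to S^k$ and $s\colon A\to S^k$, there is an extension $w\colon Z\to S^k$ of $s$ with $w(z)\ne u(z)$ for all $z\notin A$. A map is \emph{$k$-conservatively soft} if it is soft with respect to all such pairs with $\dim Z\le k$.
\end{definition}

\begin{definition}
A map $f$ of a metric space $(X,\rho)$ is \emph{strongly $k$-universal with respect to Polish spaces (compacta)} if the following holds. For every Polish (compact) $Z$ with $\dim Z\le k$ and all maps $\varphi\colon Z\to X$ and $\varepsilon\colon X\to(0,1)$, there is a closed embedding $\varphi'\colon Z\to X$ with $f\varphi'=f\varphi$ and $\rho(\varphi',\varphi)<\varepsilon\circ\varphi$. The space $X$ is called strongly $k$-universal if its constant map is.
\end{definition}

\begin{definition}
The inclusion of a dense $\ANE(k)$-subspace $X$ in $K$ is a \emph{$\UV^{k-1}$-embedding} if every neighborhood $U$ of a point of $K$ contains a neighborhood $V$ of that point such that all maps $S^i\to V\cap X$, $0\le i<k$, are null-homotopic in $U\cap X$.
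\end{definition}

Besides the theorems of Tietze, Stone--Weierstrass and Sard, we use three classical facts.
\begin{enumerate}
\item[(a)] $\dim Z\le k$ if and only if every map from a closed subset of $Z$ to $S^k$ extends over $Z$ \cite[Chapter VI]{HW}.
\item[(b)] If one of two homotopic maps from a closed subset of $Z$ to $S^k$ extends over $Z$, then so does the other \cite[Chapter VI]{HW}.
\item[(c)] A $(k-1)$-connected space with a base of $(k-1)$-connected open sets is an $\AEx(k)$ \cite{Hu}.
\end{enumerate}
The characterization theorems serve, as they do in \cite{ACR}, only to identify the two domains.

\begin{theorem}\label{char}
Let $Y$ be a $k$-dimensional $\AEx(k)$-space.
\begin{enumerate}
\item \textup{(Bestvina \cite{Be})} If $Y$ is compact and strongly $k$-universal with respect to compacta, then $Y\cong\mu^k$.
\item \textup{(Ageev \cite{Ag}, Levin \cite{Le}, Nag\'orko \cite{Na})} If $Y$ is Polish and strongly $k$-universal with respect to Polish spaces, then $Y\cong\nu^k$.
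\end{enumerate}
\end{theorem}

\section{A basic property of $\UV^{k-1}$-embeddings}

Local connectivity passes from a dense subset to the ambient space. Results of this kind go back to Eilenberg and Wilder \cite{EW}. We include a proof of the version we need.

\begin{proposition}\label{dense}
Let $X$ be a subset of a compactum $K$, and let $\mathcal B$ be a base of open sets of $K$ such that $V\cap X$ is $(k-1)$-connected for every $V\in\mathcal B$. Then
\begin{enumerate}
\item every $V\in\mathcal B$ is $(k-1)$-connected; and
\item every map $I^k\to K$ can be approximated by maps into $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypothesis implies that $X$ is dense.

(1) Let $f\colon S^{j-1}\to V$, where $1\le j\le k$. Take a locally finite triangulation of the open ball $B^j\setminus S^{j-1}$ whose simplices form a null sequence. For each vertex $v$ choose a nearest point $v^*\in S^{j-1}$, and choose $F(v)\in V\cap X$ within $1-|v|$ of $f(v^*)$. Extend $F$ over the successive skeleta, with values in $V\cap X$. On a simplex $\sigma$ use an extension with $\diam F(\sigma)<m(\sigma)+\diam\sigma$, where $m(\sigma)$ is the infimum of the diameters of the images of all extensions of $F|_{\partial\sigma}$ in $V\cap X$.

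We claim that if $i$-simplices $\sigma_l$ converge to $a\in S^{j-1}$, then $F(\sigma_l)$ converges to $f(a)$. This is clear for $i=0$. If it holds for $i-1$, then $F(\partial\sigma_l)$ eventually lies in any given $V'\in\mathcal B$ with $f(a)\in V'\subset V$, and then $m(\sigma_l)\le\diam V'$. So $m(\sigma_l)\to0$, and the claim holds for $i$. Thus $F\cup f\colon B^j\to V$ is continuous.

(2) By Lebesgue's covering lemma, for each $\eta>0$ every map $S^i\to X$, $i<k$, of sufficiently small diameter extends to a map $B^{i+1}\to X$ of diameter less than $\eta$. So it suffices to triangulate $I^k$ finely, move the images of the vertices slightly into $X$, and extend over the skeleta by small maps.
\end{proof}

\section{The inverse limits and their properties}\label{sec:limit}

Put
\[
\Omega=Q\times(I\times S^k)^\N,\qquad \Omega_n=Q\times(I\times S^k)^n\quad(n\ge0),
\]
and let $\pi_n\colon\Omega\to\Omega_n$ be the projection. We write points of $\Omega$ as $(x;t_1,s_1;t_2,s_2;\dots)$, where $x=(x_1,x_2,\dots)\in Q$. Fix a metric $\rho$ on $\Omega$ in which the fibers of $\pi_n$ have diameter at most $2^{-n}$.

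Consider the maps $\Omega\to\R^{k+1}$ whose components are polynomials with rational coefficients in finitely many of the real coordinates. There are countably many of them, and they are uniformly dense among all maps $\Omega\to\R^{k+1}$. List them as $g_1,g_2,\dots$, inserting zero maps where necessary, so that $g_n$ involves only $x_1,\dots,x_n$ and the $t_i,s_i$ with $i<n$. Given numbers $r_n\in[1,2]$, define
\begin{align*}
K&=\{p\in\Omega\mid \ip{g_n}{s_n}\le r_n\text{ for all }n\},\\
X&=\{p\in\Omega\mid \ip{g_n}{s_n}< r_n\text{ and }|t_n|<1\text{ for all }n\}.
\end{align*}
Then $K$ is compact and $X$ is a $G_\delta$-subset of $K$. The conditions with indices at most $n$ define sets $X_n\subset K_n\subset\Omega_n$, whose inverse limits are $X$ and $K$. In particular $X_0=K_0=Q$. The resolutions will be
\[
d=\pi_0|_K\colon K\to Q,\qquad c=\pi_0|_X\colon X\to Q .
\]
The first three propositions hold for any choice of the $r_n$.

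\begin{proposition}\label{soft}
For every $n\ge0$, the map $\pi_n\colon X\to X_n$ is $k$-soft and the map $\pi_n\colon K\to K_n$ is $k$-conservatively soft.
\end{proposition}

\begin{proof}
Given a map of $Z$ into $X_n$ (respectively $K_n$) and a lift of it over $A$, extend the coordinates $t_m,s_m$ of the lift for $m=n+1,n+2,\dots$ in turn. Extend $t_m$ by Tietze's theorem, with values in $(-1,1)$ (respectively $I$). The map $b=g_m/r_m$ depends only on coordinates already defined on $Z$, so $s_m$ extends by part (1) (respectively (2)) of Theorem~\ref{sphere}.
\end{proof}

Making countably many partial maps into a sphere extendable, one at each step of an inverse sequence, is a familiar way of bounding dimension; compare \cite{Dr1}. Here it takes the following form.

\begin{proposition}\label{dim}
$\dim K\le k$.
\end{proposition}

\begin{proof}
Let $A\subset K$ be closed and let $f\colon A\to S^k$. By Tietze's theorem and density, there is an $n$ with $|g_n+3f|<1$ on $A$. At a point of $A$ where $s_n=-f$ we would have
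\[
\ip{g_n}{s_n}=3+\ip{g_n+3f}{s_n}>2\ge r_n,
\]
which is impossible. So $f$ and $s_n|_A$ are nowhere antipodal, hence homotopic. Since $s_n$ is defined on all of $K$, facts (b) and (a) finish the proof.
\end{proof}

For universality we follow the usual scheme, also used in \cite[Section 4]{ACR}: the smaller the permitted error, the more coordinates are left unchanged.

\begin{proposition}\label{univ}
The map $c$ is strongly $k$-universal with respect to Polish spaces, and $d$ is strongly $k$-universal with respect to compacta.
\end{proposition}

\begin{proof}
Let $Z$ be Polish with $\dim Z\le k$, and let $\varphi=(x;t_1,s_1;\dots)\colon Z\to X$ and $\varepsilon\colon X\to(0,1)$ be given. Put $\delta=\varepsilon\circ\varphi$ and $A_n=\{\delta\le2^{1-n}\}$. These closed sets decrease, $A_1=Z$, and their intersection is empty. Choose $\lambda_n\colon Z\to[0,1]$ equal to $0$ on $A_n$ and to $1$ on $\{\delta\ge2^{2-n}\}$. Take a closed embedding $e\colon Z\to(-1,1)^\N$, and let $e_1,e_2,\dots$ be a list of its coordinate functions in which each occurs infinitely often.

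We define $\varphi'=(x;t_1',s_1';\dots)\colon Z\to X$ inductively, so that $(t_n',s_n')=(t_n,s_n)$ on $A_n$. Put
\[
t_n'=(1-\lambda_n)t_n+\lambda_ne_n,\qquad b=r_n^{-1}g_n(x;t_1',s_1';\dots;t_{n-1}',s_{n-1}').
\]
The earlier coordinates are unchanged on $A_n$, so $\ip b{s_n}<1$ there. Let $s_n'$ be an extension of $s_n|_{A_n}$ given by Theorem~\ref{sphere}(1).

Clearly $c\varphi'=c\varphi$. If $z\in A_n\setminus A_{n+1}$, then $\pi_n\varphi'(z)=\pi_n\varphi(z)$, so $\rho(\varphi'(z),\varphi(z))\le2^{-n}<\delta(z)$.

To see that $\varphi'$ is a closed embedding, it suffices to show that $(z_j)$ converges whenever $\varphi'(z_j)$ converges to some $p\in X$. If $\delta(z_j)\to0$ along a subsequence, then along it $\varphi(z_j)\to p$, and so $\delta(z_j)\to\varepsilon(p)>0$, a contradiction. Hence $\inf_j\delta(z_j)>0$, and for all large $n$ we have $t_n'(z_j)=e_n(z_j)$ for every $j$. Thus every coordinate of $e(z_j)$ converges in $(-1,1)$, and $(z_j)$ converges.

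For a compactum $Z$ and a map $\varphi\colon Z\to K$ we may take $\varepsilon$ constant. Then each $A_n$ is either $Z$ or empty. Repeat the construction, keeping $s_n$ in the first case and applying Theorem~\ref{sphere}(1) with $A=\emptyset$ in the second. The resulting map $\varphi'\colon Z\to K$ is injective, since $t_n'=e_n$ for all large $n$.
\end{proof}

We now choose the constants.

\begin{proposition}\label{corner}
The numbers $r_n\in[1,2]$ can be chosen so that, for every $n$, each point of $K_n$ has arbitrarily small open neighborhoods $U$ in $K_n$ for which $U\cap X_n$ is nonempty and contractible.
\end{proposition}

\begin{proof}
On the smooth manifold $N_n=\R^n\times(\R\times S^k)^n$ consider the finite family $\mathcal F_n$ of functions
\[
\pm x_i-1,\qquad \pm t_i-1,\qquad \ip{g_i}{s_i}-r_i\qquad(1\le i\le n).
\]
We arrange by induction that
\begin{itemize}
\item[$(*)$] at each point of $N_n$, the members of $\mathcal F_n$ vanishing there have linearly independent differentials.
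\end{itemize}
There is nothing to do for $n=0$. If $(*)$ holds for $\mathcal F_{n-1}$, then it holds on $N_n$ for the family obtained by adding $\pm x_n-1$ and $\pm t_n-1$, because $x_n$ and $t_n$ are new coordinates. So the common zero set of each subfamily of this family is a smooth submanifold of $N_n$; the empty subfamily gives $N_n$ itself. By Sard's theorem, some $r_n\in[1,2]$ is a regular value of the restriction of $\ip{g_n}{s_n}$ to each of these finitely many submanifolds. This gives $(*)$ for $\mathcal F_n$.

Now $K_n=M\times Q'$ and $X_n=M'\times Q'$, where $Q'=\prod_{i>n}I$, the set $M\subset N_n$ is given by the inequalities $f\le0$, $f\in\mathcal F_n$, and $M'$ is given by making some of them strict. Let $p\in M$. By $(*)$, the functions of $\mathcal F_n$ vanishing at $p$ are part of a system of local coordinates $(y_j)$ centered at $p$. The other functions are negative near $p$. So in a small open coordinate cube $W$ about $p$, the set $W\cap M'$ is defined by conditions $y_j<0$ for some $j$ and $y_j\le0$ for some other $j$. It is therefore nonempty and convex in these coordinates. Take for $U$ the product of $W\cap M$ and a small convex open subset of $Q'$.
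\end{proof}

\section{Proof of Theorems \ref{main} and \ref{zset}}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose the $r_n$ by Proposition~\ref{corner}. Let $\mathcal B$ consist of all sets $V=K\cap\pi_n^{-1}(U)$, where $n\ge0$, $U$ is open in $K_n$, and $U\cap X_n$ is nonempty and contractible. This is a base of $K$. It contains $K$ itself, for $n=0$ and $U=Q$.

For such a $V$, the set $V\cap X$ is the full preimage of $U\cap X_n$ under the $k$-soft map $\pi_n\colon X\to X_n$. So it is nonempty. A map $S^i\to V\cap X$, $i<k$, projects to a map that extends over $B^{i+1}$ in $U\cap X_n$, and softness lifts this extension. Hence
\begin{itemize}
\item[$(**)$] $V\cap X$ is $(k-1)$-connected for every $V\in\mathcal B$.
\end{itemize}
By $(**)$ and fact (c), $X$ is an $\AEx(k)$, it is dense in $K$, and $X\hookrightarrow K$ is a $\UV^{k-1}$-embedding. By Proposition~\ref{dense}(1) and fact (c), $K$ is an $\AEx(k)$ too.

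Propositions~\ref{soft} and~\ref{univ} give the softness and universality required of $d$ and $c$. In particular, the compactum $K$ and the Polish space $X$ are strongly $k$-universal for their respective classes. They therefore contain $k$-cells, and both have dimension $k$ by Proposition~\ref{dim}. Theorem~\ref{char} yields $K\cong\mu^k$ and $X\cong\nu^k$. Take $d_k=d$ and $c_k=c$, and let $i_k$ be the inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zset}]
By Proposition~\ref{dense}(2), it suffices to approximate a map $\varphi=(x;t_1,s_1;\dots)\colon I^k\to X$ by maps missing $d^{-1}(F)$. Fix a large $n$. Since $X_n$ is open in $\Omega_n$ and $I^k$ is compact, $(x';t_1,s_1;\dots;t_n,s_n)$ maps $I^k$ into $X_n$ for every map $x'\colon I^k\to Q\setminus F$ close enough to $x$. Lift this map to $X$ by Proposition~\ref{soft}. The lift is close to $\varphi$ and misses $d^{-1}(F)$.
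\end{proof}

\section{A multivalued map into the sphere. Proof of Theorem \ref{sphere}}\label{sec:sphere}

The set $\{s\in S^k\mid\ip bs\le1\}$ is the whole sphere if $|b|\le1$, and otherwise it is the complement of an open cap centered at $b/|b|$. This is the central part of Dranishnikov's multivalued retraction of a ball onto its boundary, which \cite{ACR} traces back to Kozlowski. Indeed, that retraction sends $y$ to $\{s\mid |y-s/4|\le3/4\}$, and for $2|y|^2<1$ this is our set with $b=-y/(1-2|y|^2)$.

\begin{proof}[Proof of Theorem~\ref{sphere}]
Let $E=\{z\in Z\mid |b(z)|\ge1\}$. Outside this closed set, every unit vector satisfies the strict inequality.

(1) Extend $s$ to $v\colon Z\to\R^{k+1}$. The open set $O=\{\ip bv<|v|\}$ contains $A$. Choose $\lambda\colon Z\to[0,1]$ equal to $0$ on $A$ and to $1$ off $O$, and put $w=(1-\lambda)v-\lambda b$. At a point of $E$ where $\lambda<1$,
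\[
\ip bw<(1-\lambda)|v|-\lambda|b|^2\le(1-\lambda)|v|-\lambda|b|\le|w| .
\]
At a point of $E$ where $\lambda=1$, we have $\ip bw<0\le|w|$. So $\ip bw<|w|$ on $E$, and in particular $w\neq0$ there. Thus $w/|w|\colon A\cup E\to S^k$ extends $s$ and satisfies the strict inequality. By fact (a) it extends over $Z$, and any extension will do.

(2) By fact (a), extend $b/|b|$ from $E$ to a map $u\colon Z\to S^k$. Put
\[
\alpha=\arccos\frac1{\max\{1,|b|\}}\in[0,\pi/2).
\]
A unit vector $y$ satisfies $\ip{b(z)}y\le1$ exactly when its angle with $u(z)$ is at least $\alpha(z)$. Since $(Z,A)$ is $k$-conservative, $s$ has an extension $w\colon Z\to S^k$ with $w\ne u$ off $A$. Let $\theta$ be the angle between $w$ and $u$.

The open set $O=\{\theta<\alpha\}$ misses $A$, so $0<\theta<\pi/2$ on $O$. Hence on $O$ we can write $w=u\cos\theta+v\sin\theta$, where $v$ is a continuous unit vector orthogonal to $u$. Define
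\[
\hat s=u\cos\alpha+v\sin\alpha\ \text{ on }O,\qquad \hat s=w\ \text{ off }O.
\]
Then $\hat s$ extends $s$ and $\ip b{\hat s}\le1$. It is continuous on $O$, and it is continuous at the remaining points because $|\hat s-w|\le\max\{\alpha-\theta,0\}$.
\end{proof}

\section{Epilogue}

Nothing in this section is used above.

\emph{Other properties of $d_k$.} Polyhedral $k$-softness, $(k-1)$-softness, $k$-invertibility and preservation of $\AEx(k)$-spaces under preimages all follow from $k$-conservative softness; see \cite{ARS} and the list in \cite[Section 8]{ACR}. So the map constructed here has them as well.

\emph{Why a choice is needed.} Let $e$ be the first basis vector of $\R^{k+1}$, and run the construction of Section~\ref{sec:limit} with $g_1=(2+x_1)e$ and the critical value $r_1=1$. By Propositions~\ref{soft}--\ref{univ}, the preceding paragraph and Theorem~\ref{char}, $d$ is still a map $\mu^k\to Q$ satisfying Theorem~\ref{main}(1). The face $F=\{x_1=-1\}$ is a $Z$-set in $Q$. Over $F$ the coordinate $s_1$ is unrestricted, while off $F$ it omits $e$.

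Fix $x\in F$ and a homeomorphism $h$ of $I^k$ onto the closed hemisphere centered at $e$. The pair $(I^k,\emptyset)$ is $k$-conservative (take $w=-u$), so $(x;0,h)\colon I^k\to K_1$ lifts to $K$. By Brouwer's theorem every map close to $h$ takes the value $e$. Hence every map close to the lift meets $d^{-1}(F)$. So $d^{-1}(F)$ is not a $Z_k$-set, and by \cite[Proposition 3.4]{ACR} the map $d$ is not a $\UV^{k-1}$-divider of any $k$-soft map.

\emph{Uniqueness.} Problems 8.1 and 8.2 of \cite{ACR} ask whether the properties in Theorem~\ref{main} determine $c_k$ and $d_k$ up to homeomorphism. We do not address them. In particular, we do not claim that our maps are homeomorphic to those assembled from triangulations in \cite{Dr2} and \cite{ACR}.

\begin{thebibliography}{ACR}

\bibitem[Ag]{Ag} S. M. Ageev, \emph{Axiomatic method of partitions in the theory of N\"obeling spaces, I--III}, Sb. Math. \textbf{198} (2007).

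\bibitem[ACR]{ACR} S. M. Ageev, M. Cencelj and D. Repov\v s, \emph{Preserving $Z$-sets by Dranishnikov's resolution}, Topology Appl. \textbf{156} (2009), 2175--2188. Numbering follows arXiv:0803.4126.

\bibitem[ARS]{ARS} S. M. Ageev, D. Repov\v s and E. V. Shchepin, \emph{On the softness of the Dranishnikov resolution}, Proc. Steklov Inst. Math. \textbf{212} (1996), 3--27.

\bibitem[Be]{Be} M. Bestvina, \emph{Characterizing $k$-dimensional universal Menger compacta}, Mem. Amer. Math. Soc. \textbf{71} (1988), no. 380.

\bibitem[Ch]{Ch} A. Ch. Chigogidze, \emph{$n$-Soft mappings of $n$-dimensional spaces}, Math. Notes \textbf{46} (1989), 558--562.

\bibitem[Dr1]{Dr1} A. N. Dranishnikov, \emph{Absolute extensors in dimension $n$ and dimension-raising $n$-soft mappings}, Uspekhi Mat. Nauk \textbf{39} (1984), 55--95.

\bibitem[Dr2]{Dr2} A. N. Dranishnikov, \emph{Universal Menger compacta and universal mappings}, Math. USSR Sb. \textbf{57} (1987), 131--149.

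\bibitem[EW]{EW} S. Eilenberg and R. L. Wilder, \emph{Uniform local connectedness and contractibility}, Amer. J. Math. \textbf{64} (1942), 613--622.

\bibitem[Hu]{Hu} S. T. Hu, \emph{Theory of Retracts}, Wayne State Univ. Press, 1965.

\bibitem[HW]{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton Univ. Press, 1941.

\bibitem[Le]{Le} M. Levin, \emph{Characterizing N\"obeling spaces}, arXiv:math/0602361.

\bibitem[Na]{Na} A. Nag\'orko, \emph{Characterization and topological rigidity of N\"obeling manifolds}, Mem. Amer. Math. Soc. \textbf{223} (2013), no. 1048.

\end{thebibliography}

\end{document}
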